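\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\TJ}{\textsc{Token Jumping}}
\newcommand{\TS}{\textsc{Token Sliding}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\inn}{\operatorname{int}}

\title{Token jumping in graphs of treewidth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The token jumping problem asks whether one independent set of a graph can be turned into another by relocating one vertex at a time, without ever losing independence. The problem is easy on forests and \textsf{PSPACE}-complete on graphs of bounded treewidth, and its complexity was open on outerplanar graphs. We give a polynomial-time algorithm for all graphs of treewidth at most two, and hence for outerplanar and series-parallel graphs. The algorithm works in the more general addition and removal model. It outputs a transformation of polynomial length whenever a transformation exists, and it finds a largest reachable independent set.
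\end{abstract}

\section{Introduction}

In a \emph{reconfiguration problem} we are given two solutions of a combinatorial problem, and we must decide whether small changes can turn the first into the second while keeping a solution at all times. A central example concerns independent sets, which one pictures as tokens on the vertices of a graph. In \TJ{} a move takes one token to any other vertex, and in \TS{} the token has to follow an edge. In a third model a move adds or removes a token, and at least $k$ tokens must remain. All three problems are \textsf{PSPACE}-complete~\cite{HD05,IDH11,KMM12}, and the first is a special case of the third.

\begin{theorem}[\cite{KMM12}]\label{thm:kmm}
Two independent sets of size $k+1$ are connected by token jumps if and only if they are connected by additions and removals that keep at least $k$ tokens.
\end{theorem}

Bounded treewidth makes the maximum independent set problem easy, but it does not have this effect on reconfiguration. Wrochna~\cite{Wro18} proved \textsf{PSPACE}-completeness for graphs whose bandwidth is bounded by an unspecified constant. The question of where hardness begins has been raised repeatedly since then, see~\cite{BBM23,BDM25}. Recently Abbas, Hamieh, Mouawad and Slim~\cite{AHMS26} showed that independent set reconfiguration is already hard at treewidth four. On the positive side, \TJ{} is polynomial on forests~\cite{KMM12}, and the addition and removal model has been solved on cacti under additional restrictions~\cite{MNRS18}. To our knowledge, the complexity of \TJ{} was open even on outerplanar graphs. We settle it for treewidth two.

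\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm for the following task. The input is a graph $G$ of treewidth at most two, an integer $k$, and independent sets $I$ and $J$ of size at least $k$. The algorithm decides whether additions and removals that keep an independent set of size at least $k$ can transform $I$ into $J$, and outputs such a transformation if there is one. It also finds a largest independent set reachable from $I$.
\end{theorem}

Vertex covers are the complements of independent sets, and every jump between maximum independent sets is a slide. Together with Theorem~\ref{thm:kmm}, this gives the following consequence.

\begin{corollary}
On graphs of treewidth at most two, \TJ{}, vertex cover reconfiguration, and \TS{} restricted to maximum independent sets are solvable in polynomial time.
\end{corollary}

\paragraph{Overview of the proofs.}
We take the idea of deleting irrelevant vertices from the algorithm of Bartier, Bousquet and M\"uhlenthaler~\cite{BBM24} for \TS{} in fork-free graphs. Their algorithm plays two outcomes against each other. Either an augmentation creates room for a token, and this room resolves the cycles in the symmetric difference of the two sets, or the algorithm finds an irrelevant vertex and deletes it. We also augment when we can and delete vertices otherwise, but both halves work differently here.

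At treewidth two, $O(\log n)$ spare tokens resolve the whole symmetric difference (Lemma~\ref{lem:large}). If fewer are available, dynamic programming can search all transformations that change each vertex a bounded number of times. We prove that such transformations suffice in any graph obtained by gluing two bipartite graphs along two vertices (Theorem~\ref{thm:glue}).

We then reduce to such graphs by deleting vertices. Whenever two bipartite parts of $G$ close an odd cycle, one of them, or their union, has a state that is at least as useful to the rest of the graph as all its other reachable states. We freeze it in that state. Unlike in~\cite{BBM24}, the deletion is provisional, because progress elsewhere may make a better state reachable. The algorithm therefore travels around a decomposition tree and revises its deletions. We show that after polynomially many tours all deleted vertices are indeed irrelevant.

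\paragraph{Related work.}
Lokshtanov and Mouawad~\cite{LM19} proved that \TJ{} is \textsf{NP}-complete on bipartite graphs, using a connection with monotone graph searching. Lemma~\ref{lem:monotone} is a weighted form of that monotonicity phenomenon, and its proof uses the straightening argument of Bienstock and Seymour~\cite{BS91}. De Berg, Jansen and Mukherjee~\cite{BJM18} bounded the number of spare tokens needed in terms of pathwidth, and Lemma~\ref{lem:large} is a version of their bound. Letting one part of a graph rest in a best state while another part moves is also the principle behind Bonsma's algorithm for cographs~\cite{Bon16}. Our dynamic program uses the typical sequences of Bodlaender and Kloks~\cite{BK96}. Parameterized results are surveyed in~\cite{BMNS24}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:bip} deals with spare tokens and with bipartite graphs, and Section~\ref{sec:glue} with two glued bipartite graphs. Section~\ref{sec:dp} makes these results algorithmic. We prove Theorem~\ref{thm:main} in Section~\ref{sec:algo} and list open questions in Section~\ref{sec:conclusion}.

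\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and the threshold $k$ is the same throughout. A \emph{configuration} is an independent set of size at least $k$. A \emph{walk} is a sequence of independent sets in which consecutive sets differ in at most one vertex. Unless we say otherwise, its sets are configurations. It is a \emph{$c$-walk} if every vertex changes at most $c$ times. A \emph{component} is a maximal set of configurations that are joined by walks. A \emph{peak} is a largest configuration of its component.

\paragraph{Pieces and offers.}
A \emph{piece} is a graph with two \emph{terminals} $x$ and $y$. We allow one or both terminals to be absent from the graph. All other vertices are \emph{interior}. A \emph{state} of a piece is an independent set $U$ of any size. We write
\[
\partial U=U\cap\{x,y\},\qquad \sigma(U)=|U\setminus\{x,y\}|,\qquad r(U)=2\sigma(U)+|\partial U|.
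\]
The pair $(\partial U,\sigma(U))$ is the \emph{offer} of $U$, and $r(U)$ is its \emph{rank}. We say that $U$ \emph{dominates} $W$ if
\[
\sigma(U)-\sigma(W)\ge|\partial W\setminus\partial U|.
\]
This relation is transitive and depends only on the offers. Every state dominates its subsets.

\begin{observation}\label{obs:rank}
If $r(U)>r(W)$, then $U$ dominates $W$. Two different offers of the same rank have complementary terminal sets.
\end{observation}
\begin{proof}
If $r(U)>r(W)$, then $2(\sigma(U)-\sigma(W))\ge|\partial W|-|\partial U|+1\ge2|\partial W\setminus\partial U|-1$, because there are only two terminals. The second statement follows by parity.
\end{proof}

\paragraph{Gluing.}
Let $H_1$ and $H_2$ be pieces with the same terminals and disjoint interiors. Their \emph{gluing} $H_1\oplus H_2$ is their union, with each terminal deleted that is absent from one of them. For states $U_1$ and $U_2$, the set $U_1\oplus U_2$ consists of the interior vertices of both and of their common terminals. It is independent, and
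\begin{equation}\label{eq:size}
|U_1\oplus U_2|=\sigma(U_1)+\sigma(U_2)+|\partial U_1\cap\partial U_2|=\tfrac12\bigl(r(U_1)+r(U_2)-|\partial U_1\bigtriangleup\partial U_2|\bigr).
\end{equation}
This number is the \emph{size} of $(U_1,U_2)$, and we call $(U_1,U_2)$ a \emph{pair} if its size is at least $k$. Replacing a state by a dominating one never decreases the size.

A walk of pairs changes one vertex in one coordinate at a time, and it gives a walk of configurations. Conversely, every walk of configurations lifts to pairs, since a terminal can be changed in the two coordinates in turn. Pairs with the same image are connected. We may therefore speak of the pairs of a component $\K$.

A state $U$ of $H_1$ \emph{occurs} in $\K$ if it is the first coordinate of a pair of $\K$. Equivalently, $U$ \emph{extends} some $C\in\K$, which means that $U$ contains $C\cap V(H_1)$ and agrees with $C$ on the interior of $H_1$. The \emph{top offers} of $H_1$ are the offers of the occurring states of largest rank. By Observation~\ref{obs:rank} there are one or two of them, and every occurring state is dominated by one of them.

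If a state of one piece dominates the states of that piece in some part of a walk of pairs, then the piece may \emph{wait} in that state while the other piece moves as before.

\begin{lemma}\label{lem:wait}
Let the peaks of $\K$ have size $m$, and let $\rho_i$ be the largest rank of a state of $H_i$ that occurs in $\K$. Then $\rho_1+\rho_2\le2m+2$, and some pair of size $m$ has ranks $\rho_1$ and $\rho_2$. Every occurring state of $H_1$ forms a pair of $\K$ with some state of rank $\rho_2$. If its own rank is $\rho_1$, this pair has size at least $m-1$.
\end{lemma}
\begin{proof}
Take a walk that passes through a state of $H_2$ of rank $\rho_2$ and ends in a given pair. Let $H_2$ wait from its last state of rank $\rho_2$ onwards. The final pair keeps its first state, has second rank $\rho_2$, and is no smaller than before. Applying this to both coordinates of a peak gives a pair of size $m$ with ranks $\rho_1$ and $\rho_2$. By~\eqref{eq:size} we get $2m\le\rho_1+\rho_2\le2m+2$, and every pair with these ranks has size at least $m-1$.
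\end{proof}

\paragraph{Decompositions.}
Let $G$ have treewidth at most two and $n\ge3$ vertices, and let $\hat G$ be a $2$-tree that contains $G$ as a spanning subgraph. The graph $\hat G$ is $2$-connected and has branchwidth at most two~\cite{RS91}. Thus there is a tree $\T$ with the following properties, and series and parallel reductions find one in polynomial time. Its inner nodes have degree three, its leaves are the edges of $\hat G$, and each edge of $\T$ splits $E(\hat G)$ into two sets that share exactly two vertices.

The two components of $\T$ minus an edge are opposite \emph{sides} $e$ and $\bar e$. Let $V_e$ be the set of ends of the edges of $\hat G$ in $e$. Let $G_e$ be the graph on $V_e$ formed by those of these edges that belong to $G$. It is a piece with terminals $V_e\cap V_{\bar e}$, and we denote its interior by $\inn e$.

A side $e$ that is not a leaf splits into two \emph{children} $e_1$ and $e_2$. Either the three sides have the same terminals, or the children share exactly one vertex, which lies in $\inn e$. The \emph{descendants} of $e$ are its children, their children, and so on. For $X_i\subseteq V_{e_i}$, let $X_1\oplus X_2$ be the set of vertices $v\in V_e$ that lie in $X_i$ for every $i$ with $v\in V_{e_i}$. We use the same notation for two opposite sides.

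\begin{observation}\label{obs:compose}
Let $W$ be a state of $G_e$. If $U_i$ dominates $W\cap V_{e_i}$ for $i=1,2$, then $U_1\oplus U_2$ dominates $W$.
\end{observation}
\begin{proof}
Every terminal of a child that lies in $W$ but not in $U_1\oplus U_2$ is missing from some $U_i$. It is paid for by an extra interior token of that child.
\end{proof}

\section{Spare tokens and bipartite graphs}\label{sec:bip}

We first show that a logarithmic number of spare tokens is always enough. From now on let $L=\lceil3\log_2n\rceil$.

\begin{lemma}\label{lem:large}
Any two configurations of $G$ of size at least $k+L$ are joined by a $1$-walk, which can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $S$ and $T$ be independent sets with $|S\bigtriangleup T|=q\ge1$. We construct a $1$-walk between them whose sets have size at least $\min(|S|,|T|)-3\log_2q$. The case $q=1$ is trivial. Otherwise choose a set $Z$ of at most three vertices of $G[S\bigtriangleup T]$ whose deletion leaves connected components with at most $q/2$ vertices. Remove $S\cap Z$, switch these connected components one after another by induction, and finally add $T\cap Z$. We switch the connected components that gain tokens first. Between two switches the size is then at least $\min(|S|,|T|)-3$, and during a switch it drops by at most $3\log_2(q/2)$ more.
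\end{proof}

Now let $H$ be bipartite with colour classes $A_0$ and $A_1$. Encode an independent set $U$ by
\[
D(U)=(A_0\setminus U)\cup(A_1\cap U).
\]
The sets obtained are those that contain the neighbourhood of each of their vertices in $A_1$. They are closed under union and intersection. Hence the independent sets form a lattice, with operations $\vee$ and $\wedge$, and for all vertex weights $w$ we have
\begin{equation}\label{eq:modular}
w(U\vee W)+w(U\wedge W)=w(U)+w(W).
\end{equation}
A walk is \emph{monotone} if it only goes up or only goes down in this lattice. A monotone walk is a $1$-walk.

\begin{lemma}\label{lem:monotone}
Let $H$ be bipartite, let $w(U)\ge t$, and let $\A$ be the set of independent sets that can be reached from $U$ through independent sets of weight at least $t$.
\begin{enumerate}
\item[(a)] If some set of $\A$ is heavier than $U$, then a monotone walk in $\A$ leads from $U$ to a heavier set.
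\item[(b)] If $U$ and $W$ have maximum weight in $\A$, then so do $U\vee W$ and $U\wedge W$. Each of these two sets is joined to $U$ and to $W$ by monotone walks in $\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X=X_0,\dots,X_\ell$ be a walk in $\A$. The sequences $X_i\vee X$ and $X_i\wedge X$ are walks of independent sets that start at $X$. As long as neither is heavier than $X$, both have weight at least $w(X_i)\ge t$ by~\eqref{eq:modular}. We call this \emph{uncrossing}.

For (a), uncross a walk from $U$ to a heavier set. One of the two sequences becomes heavier than $U$. At the first such moment we have a walk in $\A$ to a heavier set that stays above $U$ or stays below $U$. By symmetry, assume that it stays above $U$.

For (b), uncross a walk from $U$ to $W$. No heavier set appears. So $U\vee W$ and $U\wedge W$ have maximum weight, and the first is reached while staying above $U$.

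By symmetry, both parts now follow from one statement. Let $Y$ be a heaviest set among those reached from $U$ in $\A$ while staying above $U$. Then a monotone walk in $\A$ leads from $U$ to $Y$.

To prove it, uncross such a walk backwards, starting from $Y$. Both sequences stay above $U$, so neither becomes heavier than $Y$. The meets form a walk in $\A$ from $Y$ to $U$ that stays between these two sets. Let $\ell$ be its length.

Consider all sequences $D(U)=D_0,\dots,D_\ell=D(Y)$ that encode independent sets between $U$ and $Y$ of weight at least $t$, and that satisfy $|D_i\setminus D_{i-1}|\le1$. Choose one of maximum total weight and, subject to this, with $\sum|D_i|$ minimum. Suppose that $D_{i-1}\not\subseteq D_i$, so that $1<i<\ell$. If $D_{i-1}\cup D_i$ is heavier than $D_i$, replace $D_i$ by it. Otherwise $D_{i-1}\cap D_i$ is at least as heavy as $D_{i-1}$ by~\eqref{eq:modular}, and we replace $D_{i-1}$ by it. Either replacement gives a better admissible sequence. So the chosen sequence is increasing, and it is the required walk.
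\end{proof}

With unit weights we obtain the following.

\begin{corollary}\label{cor:bip}
Let $S$ and $T$ be configurations in one component of a bipartite graph, both of size at least $m-1$. Then at most four monotone walks lead from $S$ either to $T$ or to a configuration larger than $m$.
\end{corollary}
\begin{proof}
If the peaks are larger than $m$, apply Lemma~\ref{lem:monotone}(a) at most twice. Otherwise each of $S$ and $T$ reaches a peak by at most one monotone walk, and two more monotone walks join these peaks.
\end{proof}

Consider a bipartite piece that contains both terminals. A state $U$, and its terminal set, are \emph{middle} if $D(U)$ contains exactly one terminal, and \emph{extreme} otherwise. If $x$ and $y$ have the same colour, the middle sets are $\{x\}$ and $\{y\}$. If they have different colours, the middle sets are $\emptyset$ and $\{x,y\}$. A monotone walk shows at most one of the two middle sets.

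\begin{lemma}\label{lem:middle}
Let $H_1$ be bipartite. Consider a walk of pairs on which the rank of $H_1$ is at most $\rho$. Suppose that the first and last states of $H_1$ have rank $\rho$ and show the two different middle sets. Then, by changing only the moves of $H_1$, we can turn an initial part of this walk into a walk that reaches a state of $H_1$ of rank larger than $\rho$.
\end{lemma}
\begin{proof}
Let $U=U_0,\dots,U_\ell$ be the states of $H_1$. The rank is given by vertex weights, so~\eqref{eq:modular} applies to it. The states $U_\ell\vee U$ and $U_\ell\wedge U$ are extreme. Their ranks have sum $2\rho$ and differ from $\rho$ in parity, so one of them exceeds $\rho$.

Let $j$ be the first index at which $U_j\vee U$ or $U_j\wedge U$ has rank larger than $\rho$. That state dominates $U_j$. For $i<j$, both $U_i\vee U$ and $U_i\wedge U$ have rank at least $r(U_i)$. Since $U$ is middle, their terminal sets differ from $\partial U_i$ in at most one terminal. By Observation~\ref{obs:rank} they dominate $U_i$. Hence $H_1$ may follow the joins or the meets up to index $j$.
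\end{proof}

\section{Gluing two bipartite graphs}\label{sec:glue}

This section proves the following theorem, which needs no assumption on treewidth.

\begin{theorem}\label{thm:glue}
There is an absolute constant $c$ such that the following holds in every gluing of two bipartite pieces.
\begin{enumerate}
\item[(a)] From every configuration that is not a peak, a $c$-walk leads to a larger configuration.
\item[(b)] From a peak, a $c$-walk leads to every configuration of its component that has at most one token fewer.
\end{enumerate}
\end{theorem}

The main case is that $H_1$ and $H_2$ are bipartite but $H_1\oplus H_2$ is not. Then both pieces contain both terminals, and $x$ and $y$ have the same colour in exactly one of them. In other words, the extreme sets of each piece are the middle sets of the other.

A \emph{leg} is a walk of pairs in which only one piece moves. We show that a bounded number of legs is enough.

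\begin{lemma}\label{lem:legs}
Let $H_1$ and $H_2$ be bipartite pieces whose gluing is not bipartite. Let $S=(S_1,S_2)$ be a pair with ranks $\rho_1$ and $\rho_2$, and call a state of $H_i$ a \emph{top} if its rank is $\rho_i$.
\begin{enumerate}
\item[(a)] Suppose that a state of some $H_i$ of rank larger than $\rho_i$ occurs in the component of $S$. Then at most four legs lead from $S$ to a pair in which one state is a top and the other has larger rank than in $S$.
\item[(b)] Otherwise, at most eight legs lead from $S$ to any pair of tops in its component.
\end{enumerate}
In both cases every leg starts at a pair of tops.
\end{lemma}
\begin{proof}
Put $t_1=2k-\rho_2$ and $t_2=2k-\rho_1$. Let $\A_i$ be the set of states of $H_i$ that can be reached from $S_i$ through states of rank at least $t_i$. We use two facts, which also hold with the pieces exchanged.
\begin{enumerate}
\item[(F1)] A state of $\A_1$ forms a pair with every top of $H_2$ whose terminal set differs from its own in at most one terminal. This follows from~\eqref{eq:size}, since the size is an integer.
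\item[(F2)] Let $Z$ and $Z'$ be tops of $H_2$ that show the two extreme sets. Then every monotone walk in $\A_1$ is a leg when $H_2$ is held in a suitable one of $Z$ and $Z'$. Indeed, the walk shows at most one middle set of $H_1$, which is $\partial Z$ or $\partial Z'$, and (F1) applies.
\end{enumerate}

An \emph{escape} is a leg from a pair of tops that ends with a larger rank. We may assume that no escape starts within three legs of $S$, since otherwise (a) holds. In case (a), let $\mathcal W$ be a walk from $S$ that stops the first time a rank exceeds its initial value. In case (b), let $\mathcal W$ be a walk from $S$ through all pairs of the component. By~\eqref{eq:size}, the states of $H_i$ on $\mathcal W$ belong to $\A_i$. We show that no rank exceeds its initial value on $\mathcal W$, which rules out case (a).

Call a piece \emph{flexible} if it shows tops with two different offers on $\mathcal W$. If one piece is not flexible, then the rank of the other does not exceed its initial value. Otherwise the first piece could wait in its initial state, and we would have an escape. So we may assume that some piece is flexible, and that $H_2$ is the first to show a second offer, in a top $S_2'$.

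Until that moment $H_1$ can wait. Thus a leg leads from $S_2$ to $S_2'$ while $H_1$ is held in $S_1$, or in any state with the same offer. By Lemma~\ref{lem:middle} and the absence of escapes, $S_2$ and $S_2'$ are extreme. If $\A_1$ contained a state of rank larger than $\rho_1$, then Lemma~\ref{lem:monotone}(a) and (F2) would give an escape from $(S_1,S_2)$ or from $(S_1,S_2')$. Hence
\begin{equation}\label{eq:maxone}
\rho_1\text{ is the largest rank in }\A_1.
\end{equation}

If $H_1$ is not flexible, we are done with (a). Otherwise let $U$ be a top of $H_1$ on $\mathcal W$ whose offer differs from that of $S_1$. By Lemma~\ref{lem:monotone}(b), both $U\vee S_1$ and $U\wedge S_1$ are tops. By parity, $U$ and $S_1$ are therefore extreme. So one of the join and the meet, say $V$, has the same terminal set as $S_1$.

The monotone walk from $S_1$ to $V$ has a constant extreme terminal set. By (F1) it is a leg from $S$ to $(V,S_2)$. By (F2), the monotone walk from $V$ to $U$ is a leg from $(V,Z)$ to $(U,Z)$ for some $Z\in\{S_2,S_2'\}$. Both of these pairs are within three legs of $S$. We now apply Lemma~\ref{lem:monotone}(a) to $Z$, and (F2) with the pieces exchanged. Since there is no escape,
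\begin{equation}\label{eq:maxtwo}
\rho_2\text{ is the largest rank in }\A_2.
\end{equation}
This completes the proof of (a).

For (b), let $T=(T_1,T_2)$ be a pair of tops in the component. If neither piece is flexible, we move each piece in turn while the other waits.

Suppose that only $H_2$ is flexible. Then a single leg takes $H_2$ between any two of its occurring tops while $H_1$ is held in a top. Move $H_2$ to a top whose terminal set differs from $\partial S_1$ in at most one terminal. By~\eqref{eq:maxone} and Lemma~\ref{lem:monotone}(b), the states $S_1$ and $T_1$ are joined in $\A_1$ by a walk with constant terminal set. This walk is a leg by (F1). Finally move $H_2$ to $T_2$.

Suppose that both pieces are flexible. There are four combinations of top offers. The pairs $(S_1,S_2)$, $(S_1,S_2')$ and $(U,Z)$ show three of them, each within three legs of $S$. In the same way, three combinations are within three legs of $T$. So $S$ and $T$ reach pairs with the same offers. By~\eqref{eq:maxone}, \eqref{eq:maxtwo} and Lemma~\ref{lem:monotone}(b), corresponding states of these two pairs are joined in $\A_i$ by walks with constant extreme terminal sets. By (F1) these are two legs, which gives eight legs in total.
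\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Given (a), it is enough to prove (b) for two peaks and to double $c$. If the gluing is bipartite, both statements follow from Lemma~\ref{lem:monotone}. So assume that it is not.

Let $S$ be a configuration of size $m$, viewed as a pair with rank sum $2m$. Apply Lemma~\ref{lem:legs}(a) as long as possible, but at most three times. Each application increases the rank sum. After three applications, \eqref{eq:size} shows that the size exceeds $m$. If we stop earlier, both ranks are the largest possible. Then Lemma~\ref{lem:wait} and Lemma~\ref{lem:legs}(b) lead us to a peak.

Thus, if $S$ is not a peak, a bounded number of legs leads from $S$ to a larger configuration. If $S$ and $T$ are peaks of one component, each reaches the largest ranks within two applications, and Lemma~\ref{lem:legs}(b) joins the resulting pairs. In both cases the ends of all legs have rank sum at least $2m$, and hence size at least $m-1$.

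A leg in which $H_2$ is held in $U_2$ gives a walk in the subgraph induced by $U_2$ and the interior of $H_1$. This subgraph is bipartite. By Corollary~\ref{cor:bip}, we can replace each leg in turn by at most four monotone walks, stopping if we meet a configuration larger than $m$.
\end{proof}

\section{Searching for walks with few changes}\label{sec:dp}

In this section $H$ is an induced subgraph of $G$, and $c$ is the constant of Theorem~\ref{thm:glue}. The \emph{height} of a side $e$ at some point of a walk is the number of tokens in $\inn e$ minus the initial number. A walk is \emph{$R$-bounded} if all heights stay in $[-R,R]$. A \emph{target} prescribes some vertices to be occupied and some to be empty, and it asks for at least a given number of tokens in a given vertex set.

\begin{lemma}\label{lem:dp}
Given a configuration $S$ of $H$, a target and an integer $R\ge1$, we can in time $2^{O(R)}n^{O(1)}$ either find a $c$-walk from $S$ to a configuration that meets the target, or conclude that no $R$-bounded $c$-walk does so.
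\end{lemma}
\begin{proof}
For integer sequences $a$ and $b$, write $a\preceq b$ if repeating entries can make them equally long with $a$ at most $b$ in every position. A \emph{sum} of $a$ and $b$ is an entrywise sum of two equally long sequences obtained from them by repeating entries. Bodlaender and Kloks~\cite{BK96} associate with every $a$ an efficiently computable subsequence $\tau(a)$, its \emph{typical sequence}, and prove the following.
\begin{itemize}
\item The relation $\preceq$ is transitive and respects concatenation, and $a\preceq\tau(a)\preceq a$.
\item If $a\preceq a'$ and $b\preceq b'$, then for every sum $s$ of $a$ and $b$ there is a sum $s'$ of $a'$ and $b'$ with $s\preceq s'$.
\item There are $2^{O(R)}$ typical sequences with entries in $[-R,R]$, and each has length $O(R)$.
\end{itemize}
We also cut sequences at an entry, which then belongs to both parts. If $a\preceq b$, the definition shows that a cut of either sequence is matched by a cut of the other, with both parts related by $\preceq$.

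Root $\T$ at a leaf and consider the sides that do not contain it. A \emph{run} on $e$ is a $c$-walk of states of $H\cap G_e$ that starts at $S\cap V_e$ and whose last state respects the prescribed vertices. Its \emph{profile} has three parts:
\begin{itemize}
\item the ordered list of changes of terminals;
\item the at most $2c+1$ height sequences into which these changes divide the run;
\item the final number of tokens in $\inn e$ that count towards the target.
\end{itemize}
A \emph{signature} has the same format, but its sequences are typical and have entries in $[-R,R]$. We compare profiles and signatures that have the same list and the same number by applying $\preceq$ to each sequence.

For every $e$ we compute a table of signatures with two properties. First, each signature is at most the profile of some run. Second, the profile of each run on which $e$ and its descendants have heights in $[-R,R]$ is at most some signature. For a leaf we list all runs without idle steps.

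For a side with two children, choose a signature of each child and a list of changes of their at most three terminals that is consistent with both signatures. Cut the sequences of each child, in all possible ways, at the changes that this child does not see. Form all sums of corresponding sequences. If the children share a vertex of $\inn e$, add its contribution to the heights and concatenate the sequences that its changes separate. Add up the final numbers, including that vertex if it counts. Replace entries above $R$ by $R$, discard the result if an entry is below $-R$, and pass to typical sequences. A sum may be assumed to advance in at least one sequence at each position, so there are $2^{O(R)}$ choices.

The second property follows from the facts above, since a run on $e$ interleaves runs on its children. For the first property, we must turn a sum of two height sequences into an interleaving of the runs. If both sequences advance at once, we perform the step with the larger change first. The inserted value is at least the smaller of its two neighbours, so the sequence does not decrease under $\preceq$. Independence is preserved because every edge lies in one child.

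At the root we look for a signature that is compatible with the root leaf, meets the target, and guarantees at least $k$ tokens in each of its sequences. Tracing the computation back gives the walk.
\end{proof}

\begin{lemma}\label{lem:explore}
Suppose that $H$ is a gluing of two bipartite pieces, and let $C$ be a configuration of $H$ with component $\K$. In polynomial time we can find a walk from $C$ to a peak of $\K$ or to a configuration of size at least $k+L$. If the peaks are smaller than $k+L$, we can also do the following in polynomial time, with witnessing walks.
\begin{enumerate}
\item[(a)] Decide whether a given configuration of the size of the peaks belongs to $\K$.
\item[(b)] Given a side $g$ and sets $A\subseteq V_g$ and $A'\subseteq V_{\bar g}$ with $V(H)=A\oplus A'$, compute the top offers of $G_g[A]$, and decide whether a given state with a top offer occurs in $\K$.
\end{enumerate}
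\end{lemma}
\begin{proof}
Let $R=L+5$, so that Lemma~\ref{lem:dp} takes polynomial time. Suppose that $|C|<k+L$ and that $C$ is not a peak. Take the $c$-walk given by Theorem~\ref{thm:glue}(a), and stop it as soon as the size exceeds $|C|$ or some side has height three. Opposite sides share only two vertices, so no height drops below $-(|C|-k)-5$. The walk is therefore $R$-bounded. Trying $O(n)$ targets, Lemma~\ref{lem:dp} finds a walk that ends in a larger configuration or in which some side $f$ reaches height at least three.

In the second case, let $U$ be the first state of $f$ of largest rank on the walk that we found. Its rank is at least $r(C\cap V_f)+4$, and it dominates all earlier states of $f$. Let $f$ wait in $U$ while $\bar f$ retraces its moves. By~\eqref{eq:size} we arrive at a configuration larger than $C$. Repeating this proves the first assertion.

Now let $C$ be a peak of size $m<k+L$. For any side, the ranks of $C$ on it and on its opposite have sum $2m$. By Lemma~\ref{lem:wait}, each is within two of the largest rank that occurs there. So on every walk from $C$ all heights are at most two, and consequently at least $-(m-k)-4$. Thus all walks from $C$ are $R$-bounded. By Theorem~\ref{thm:glue}(b), Lemma~\ref{lem:dp} succeeds for every target that is met by a configuration of $\K$ of size at least $m-1$. This proves (a).

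By Lemma~\ref{lem:wait}, every occurring state of $G_g[A]$ of largest rank extends such a configuration. To look for an offer $(X,\sigma)$, where $X$ is an independent set of terminals of $G_g[A]$, we ask for at least $\sigma$ tokens in $\inn g$. We also require the terminals outside $X$ and the neighbours of $X$ in $\inn g$ to be empty. Trying all offers gives the top offers. To test a given state, we prescribe its interior and require the terminals outside it to be empty.
\end{proof}

\section{A polynomial-time algorithm for treewidth two}\label{sec:algo}

We first describe a procedure that starts from one configuration $I$ and identifies irrelevant vertices. We then run it for $I$ and for $J$ and compare the results.

\subsection{Freezing sides}

The procedure attaches to a side $e$ a \emph{gadget} $A_e\subseteq V_e$ such that $G_e[A_e]$ is bipartite. The vertices outside the gadget are those currently treated as irrelevant. It also attaches a map $\pi_e$ from the states of $G_e$ to the states of $G_e[A_e]$.

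If $e$ is a leaf, let $B_e=V_e$ and let $\beta_e$ be the identity. Otherwise let
\[
B_e=A_{e_1}\oplus A_{e_2},\qquad \beta_e(U)=\pi_{e_1}(U\cap V_{e_1})\oplus\pi_{e_2}(U\cap V_{e_2}).
\]
A side $e$ that is not a leaf may carry a \emph{mark} $(g,F)$, which freezes $g$ in the state $F$. There are three cases.
\begin{itemize}
\item If $e$ has no mark, then $A_e=B_e$ and $\pi_e=\beta_e$.
\item If $g=e$, then $F\subseteq B_e$, the gadget is $A_e=F$, and $\pi_e$ has the constant value $F$.
\item Otherwise $g$ is a child of $e$ and $F\subseteq A_g$. Then $A_e$ and $\pi_e$ are given by the formulas for $B_e$ and $\beta_e$, with $F$ in place of $A_g$ and the constant map $F$ in place of $\pi_g$. The data attached to $g$ itself do not change.
\end{itemize}

The following properties hold by induction, using Observation~\ref{obs:compose} for the last one. In them, $(g,F)$ ranges over the marks carried by $e$ and its descendants. They also hold for $B_e$ and $\beta_e$, with the marks of the descendants only.
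\begin{enumerate}
\item[(P1)] Each vertex lies in $\pi_e(U)$ for all $U$, or for no $U$, or exactly when it lies in $U$.
\item[(P2)] We have $A_e\cap V_g\subseteq F$ for all marks. If $U\subseteq A_e$, then $U\subseteq\pi_e(U)$.
\item[(P3)] If $F$ dominates $U\cap V_g$ for all marks, then $\pi_e(U)$ dominates $U$.
\end{enumerate}

Fix a leaf $f_0$ of $\T$. A \emph{tour} starts at $f_0$ and traverses every edge of $\T$ once in each direction. Each traversal leaves a side $e$ and enters $\bar e$, and we call it the \emph{step for $e$}. At this step the \emph{active} sides are $\bar e$ and the descendants of $e$ and of $\bar e$. Their marks are the \emph{active marks}. A side is active from the moment the tour has left it until the tour enters it again, and we then discard its data.

The procedure maintains a configuration $C$ with $C\cap V_f\subseteq A_f$ for all active sides $f$. Initially $C=I$, and every side $e$ that is not a leaf and does not contain $f_0$ carries the mark $(e,I\cap V_e)$. At the step for $e$, let
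\[
H=G[B_e\oplus A_{\bar e}],
\]
and let $\K$ be the component of $C$ in $H$. We first use Lemma~\ref{lem:explore} to move $C$ to a peak of $\K$. If $C$ ever has size at least $k+L$, we stop and call $I$ \emph{large}.

If $G_e[B_e]$ is bipartite, $e$ gets no mark. Otherwise we apply the following rule. Offers and occurrence refer to $\K$ and to the pieces $G_{e_1}[A_{e_1}]$, $G_{e_2}[A_{e_2}]$ and $G_e[B_e]$.

\begin{description}
\item[Reduction Rule F.] Choose a side $g\in\{e_1,e_2,e\}$ that has only one top offer, and an occurring state $F$ with this offer. Move $C$ to a configuration of $\K$ that $F$ extends, and give $e$ the mark $(g,F)$.
\end{description}

\begin{lemma}\label{lem:rule}
Every step can be carried out in polynomial time and leaves $G_e[A_e]$ bipartite.
\end{lemma}
\begin{proof}
If $G_e[B_e]$ is bipartite, then $H$ is a gluing of two bipartite pieces. Otherwise the children of $e$ share both terminals. Then $H$ consists of three bipartite pieces with the same terminals, and two of these have a bipartite gluing. So Lemma~\ref{lem:explore} applies in either case. A frozen side contributes no edges, so the new gadget is bipartite. It remains to show that Rule~F finds a side $g$.

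Suppose that both children have two top offers. By Lemma~\ref{lem:middle}, these offers are extreme. Since $G_e[B_e]$ is not bipartite, we may name the children so that the top offers are
\[
(\{x\},a),\ (\{y\},a)\quad\text{for }e_1,\qquad\qquad(\{x,y\},b),\ (\emptyset,b+1)\quad\text{for }e_2.
\]
Take a walk that passes through a top offer of $e_1$ and ends with $b+1$ tokens in $\inn e_2$. Let $e_1$ wait from its last state of largest rank onwards. We obtain a configuration with $a+b+1$ tokens in $\inn e$.

Now consider any occurring state of $e$. It has at most $a+b+1$ interior tokens. If it contains one terminal, it has at most $a+b$ of them. If it contains both terminals, it has at most $(a-1)+b$. Hence $(\emptyset,a+b+1)$ is the only top offer of $e$.
\end{proof}

\subsection{The deleted vertices become irrelevant}

Consider the step for $e$. A configuration $C'$ of $G$ is \emph{tame} if $F$ dominates $C'\cap V_g$ for every active mark $(g,F)$. Define
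\[
\pi(C')=\beta_e(C'\cap V_e)\oplus\pi_{\bar e}(C'\cap V_{\bar e}).
\]
For a state $U$ of $G_g$ with $g\in\{e_1,e_2,e\}$, its \emph{image} is $\pi_g(U)$ if $g$ is a child, and $\beta_e(U)$ if $g=e$.

\begin{lemma}\label{lem:project}
Suppose that $C'$ is joined to $C$ by a walk of tame configurations of $G$. Then $\pi(C')\in\K$ and $|\pi(C')|\ge|C'|$. If $g\in\{e_1,e_2,e\}$ and a state $U$ of $G_g$ extends $C'$, then the image of $U$ occurs in $\K$.
\end{lemma}
\begin{proof}
By (P3), the map $\pi$ does not decrease the size of a tame configuration. By (P1), it sends the given walk to a walk in $H$. By (P2), the set $\pi(C)$ contains $C$ and so belongs to $\K$. Finally, (P1) shows that the image of $U$ extends $\pi(C')$.
\end{proof}

For the analysis only, we keep a record of what the procedure could have seen. We record $I$ and, at every step, all configurations of $\K$. For every side $f$ we record the restrictions of these configurations to $V_f$. At the step for $e$ we also record all states of $G_e[B_e]$ that occur in $\K$, together with their restrictions to the descendants of $e$.

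The recorded configurations are joined to each other by walks of recorded configurations. Every recorded state extends a recorded configuration, and its restrictions to descendants are recorded as well.

\begin{lemma}\label{lem:invariant}
For every active mark $(g,F)$, the state $F$ dominates all states of $g$ recorded so far.
\end{lemma}
\begin{proof}
This holds initially. While a mark is active, the newly recorded states of $g$ are subsets of $F$ by (P2).

Consider a mark $(g,F)$ created by Rule~F, and let $U$ be a recorded state of $g$. By induction all recorded configurations are tame. So Lemma~\ref{lem:project} shows that the image of $U$ occurs in $\K$. The image dominates $U$ by (P3) and induction. Since $F$ has the only top offer, $F$ dominates the image.
\end{proof}

The next lemma shows that the deletions eventually become safe.

\begin{lemma}\label{lem:closure}
Unless it stops earlier, the procedure reaches the following situation within $O(n^2)$ tours. At every later step, all configurations in the component of $I$ in $G$ are tame.
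\end{lemma}
\begin{proof}
Let $\mathcal D_f$ be the set of offers dominated by the recorded states of the side $f$. These sets only grow. There are $O(n)$ sides and at most $4(n+1)$ offers for each. So among the first $O(n^2)$ tours there is one during which no $\mathcal D_f$ changes. Fix this tour and these sets.

Call a configuration \emph{covered} if its offer on every side $f$ belongs to $\mathcal D_f$. By Lemma~\ref{lem:invariant}, a covered configuration is tame at every step of this tour and of all later tours. It is therefore enough to show that all configurations reachable from $I$ are covered.

Suppose not, and follow a walk from $I$ to its first configuration that is not covered. Removing a token gives dominated states, so the last move adds a vertex $v$ to a covered configuration $C'$. Choose a minimal side $f$ such that the offer of
\[
U=(C'+v)\cap V_f
\]
is not in $\mathcal D_f$. Then $v\in V_f$. Consider the step for $f$ in the fixed tour. At this step $C'$ is joined to $C$ by a walk of tame configurations.

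If $v$ is a terminal of $f$, then $U$ extends $C'$. If $v\in\inn f$, then $C'+v$ is tame as well. Indeed, nothing has changed in $V_{\bar f}$, and the descendants of $f$ are covered by the minimality of $f$. In this case $U$ extends $C'+v$.

In both cases Lemma~\ref{lem:project} shows that $\beta_f(U)$ occurs in $\K$, so it is recorded at this step. By the minimality of $f$, Lemma~\ref{lem:invariant} and (P3), it dominates $U$. Hence the offer of $U$ belongs to $\mathcal D_f$, a contradiction.
\end{proof}

\subsection{Comparing the two independent sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge3$. Run the procedure from $I$ for the number of tours given by Lemma~\ref{lem:closure}, and then for one more tour. This takes polynomial time by Lemma~\ref{lem:rule}, and $C$ moves only along explicit walks of polynomial length.

If $I$ is declared large, then every maximum independent set of $G$ is reachable from $I$ by Lemma~\ref{lem:large}. Such a set can be computed in polynomial time at treewidth two. Otherwise Lemmas~\ref{lem:project} and~\ref{lem:closure} show that the peaks of $\K$ in the last tour are peaks of the component of $I$ in $G$. In both cases we have found a largest set reachable from $I$.

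Do the same for $J$. If both sets are large, Lemma~\ref{lem:large} gives a transformation. If exactly one is large, their components have peaks of different sizes, and we answer no.

Assume that neither set is large. We perform one further tour in both runs simultaneously. At the steps for sides that contain $f_0$, each run proceeds as before. At the step for a side $e$ that does not contain $f_0$, the run for $J$ copies the choice of the run for $I$. The children of $e$ have been treated earlier in this tour, so by induction both runs have the same $B_e$ and $\beta_e$. If the run for $I$ chooses a mark $(g,F)$, we use Lemma~\ref{lem:explore}(b) to test whether Rule~F allows the same mark in the run for $J$. If it does not, we answer no.

This answer is correct. Suppose that $I$ and $J$ lie in the same component of $G$. Let $U$ be a state of $g$ that occurs in one run. It extends a configuration of the common component. By Lemmas~\ref{lem:project} and~\ref{lem:closure}, its image occurs in the other run, and by (P2) the image contains $U$. Thus every occurring state of either run is contained in an occurring state of the other. It follows that both runs have the same occurring states of largest rank, so the test succeeds.

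If all tests succeed, the two runs end with the same gadget for $\bar f_0$. At the next step, which is the step for the leaf $f_0$, they therefore have the same graph $H$. Move their configurations to peaks $C_I$ and $C_J$ of $H$.

If $C_I$ and $C_J$ are connected in $H$, we concatenate the walks found so far and obtain a transformation of $I$ into $J$. Conversely, suppose that $I$ and $J$ are connected in $G$. Apply Lemmas~\ref{lem:project} and~\ref{lem:closure} in the run for $I$. They show that $\pi(C_J)$ lies in the component of $C_I$ in $H$. This set contains $C_J$ by (P2), so $C_J$ lies in that component too. Hence it remains to compare the sizes of $C_I$ and $C_J$ and, if they are equal, to apply Lemma~\ref{lem:explore}(a).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We proved that \TJ{} is solvable in polynomial time on graphs of treewidth at most two, and that connected independent sets in such graphs are joined by transformations of polynomial length. In view of~\cite{AHMS26}, the natural next case is treewidth three. Two of our tools fail there. With three terminals, a state of larger rank need not dominate a state of smaller rank. Moreover, our analysis of odd cycles uses the fact that two bipartite pieces can only disagree about the colours of a single pair of vertices.

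The exponent of our running time is large, because the dynamic program is exponential in the number of spare tokens. It would be interesting to find an algorithm with a small exponent. We also do not know whether shortest transformations can be computed in polynomial time at treewidth two.

\end{document}
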